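\documentclass{amsart}
\usepackage{amssymb}
\title{Limit of Two-dimensional Weyl Modules:\\ a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}

\def \CC {{\mathbb C}}
\def \ZZ {{\mathbb Z}}
\def \g {{\mathfrak g}}
\def \gl {{\mathfrak{gl}}}
\def \gs {{\mathfrak{sl}}}
\def \wsl {{\widehat{\gs}_r}}
\def \bo {{\mathfrak b}}
\def \n {{\mathfrak n}}
\def \p {{\mathfrak p}}
\def \tor {{\mathfrak T}}
\def \GG {{\mathfrak G}}
\def \KK {{\mathfrak K}}
\def \co {{\mathcal C}}
\def \sisp {{\mathcal L}}
\def \ep {{\epsilon}}
\def \sinf {{\infty/2}}
\def \ch {{\rm ch}}
\def \gr {{\rm gr}\,}
\def \ad {{\rm ad}\,}
\def \tr {{\rm Tr}}
\def \id {{\rm Id}}
\def \rec {{\rm Rec}_x}

\begin{document}
\def\theenumi{\roman{enumi}}
\def\labelenumi{(\theenumi)}

\begin{abstract}
B.~Feigin and S.~Loktev identified the limits of local Weyl modules over
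$\gl_r\otimes\CC[x,y]$ with degenerate spaces of semi-infinite forms and
computed the limits of characters. Their proof rests on M.~Haiman's theorem on
diagonal coinvariants. We prove both results without it. Namely we

1) factor the maps between Weyl modules into elementary steps and show that the
resulting chain stabilizes;

2) read off from this chain an action of the universal central extension of
$\gs_r\otimes\CC[x,x^{-1},y]$ on the limit;

3) show that on the limit the variable $y$ becomes a series
$t_1x+t_2x^2+\dots$ with central coefficients.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns inductive limits of the local Weyl modules of \cite{CP},
\cite{FLa}.

For currents in one variable the picture is well understood. The Weyl modules
over $\gs_r\otimes\CC[x]$ with highest weights $m\omega_1$ are Demazure
modules. When $m$ runs over $n$, $n+r$, $n+2r,\dots$ they exhaust an
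irreducible level one representation $L_n$ of $\wsl$ (see \cite{FoL}).

The main result of B.~Feigin and S.~Loktev in \cite{FLb} is the counterpart of
this for two variables. The Weyl modules over $\gl_r\otimes\CC[x,y]$ with the
same highest weights still form an inductive system. Its limit is the
associated graded space of the semi-infinite forms of charge $n$, and the
suitably normalized characters converge to
$$\ch\, L_n\cdot\prod_{k>0}\frac1{1-x^ky}.$$
The precise statements are Theorems~\ref{main} and~\ref{char} below.

\medskip

Let us recall the proof in \cite{FLb}, which is the only one we know. One
constructs finite-dimensional modules over matrix differential operators whose
degenerations are quotients of the Weyl modules. To see that nothing is lost
in these quotients one needs the dimensions of the Weyl modules. They come from
Haiman's description of diagonal coinvariants \cite{H}, whose proof uses the
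$n!$ theorem and vanishing theorems on the Hilbert scheme. (The $n!$ theorem
has recently received a new proof \cite{G}.) After that two filtrations are
compared, using a quadratic identity for currents and an exhaustion of
integrable modules.

The proof given here uses none of these tools, and no dimension of a Weyl
module is computed. It consists of three steps.

\medskip

\noindent{\bf First step.} We join the Weyl modules for {\em all} $m$ into one
chain $M_0\to M_1\to M_2\to\dots$. Every affine Chevalley generator acts on
$M_m$, except the lowering generator with the number $m$ modulo $r$. So of any
two neighbours at least one is acted on by a given generator. This remark
alone makes the chain stabilize.

\medskip

\noindent{\bf Second step.} For the same reason all the generators act on the
limit. They generate a central extension of $\gs_r\otimes\CC[x,x^{-1},y]$
acting at level one.

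\medskip

\noindent{\bf Third step.} At level one $g\otimes y$ has to act as
$\sum_{k>0}t_k\,g\otimes x^k$, where $t_k$ are central elements. So the limit is
a quotient of $L_n\otimes\CC[t_1,t_2,\dots]$. One commutator in the space of
semi-infinite forms shows that there are no further relations.

\medskip

Several ideas come from earlier work. The analogy between two-dimensional Weyl
modules and Demazure modules is put forward in \cite{FLb} and \cite{FKL}. The
second step adapts an argument of R.~Moody, S.~Eswara Rao and T.~Yokonuma
\cite{MRY}. The closest result to the third step is due to R.~Kodera
\cite{Ko}. He found the same character for the level one local Weyl module of
the toroidal algebra, an infinite-dimensional module defined by generators and
relations. Our Proposition~\ref{elim} is a version of his upper bound, proved
by the argument familiar from fusion rules (compare \cite{TK}). Finally,
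Lemma~\ref{ben}~(i) is D.~Benson's identity from the proof of Noether's bound
(see \cite{F}, \cite{DK}).

We quote without proof the elementary description of Weyl modules by symmetric
powers \cite{FLa}, the description of the universal central extension
\cite{Ka}, and textbook facts on $\wsl$ and semi-infinite forms. The results of
\cite{FLb} on individual Weyl modules and parking functions are neither used
nor reproved.

Section~1 contains the first step. Section~2 contains the other two and the
proofs of the theorems.

\section{The chain of Weyl modules}

\subsection{Notation}
Fix integers $r\ge2$ and $n\ge0$. Put $A=\CC[x,y]$ and $R=\CC[x,x^{-1},y]$, and
let $A_+=xA+yA$. Let $V$ be the vector representation of $\gl_r$ with the basis
$u_1,\dots,u_r$ of weights $\ep_1,\dots,\ep_r$, let $E_{ij}$ be the matrix
units, and let $\tau=\sum\ep_i$. We set $\g_r=\gl_r\otimes A$ and write $gP$ for
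$g\otimes P$.

The Weyl module $W(\xi)$ is the universal finite-dimensional $\g_r$-module
generated by a vector $w$ with
\begin{equation}\label{hw}
(E_{ii}P)\,w=\xi_iP(0,0)\,w,\qquad (E_{ij}P)\,w=0\quad\mbox{for}\ i<j,\ P\in A.
\end{equation}
For $N\ge0$ put $\xi^N=(n+Nr)\ep_1-N\tau$ and $W_N=W(\xi^N)$, with the cyclic
vector $w_N$. The inductive system of \cite{FLb} is formed by the homomorphisms
$\alpha:W_N\to W_{N+1}$ such that
\begin{equation}\label{alpha}
\alpha(w_N)=\prod_{j=1}^{r-1}\left(E_{r+1-j,1}\,x^{m+j}\right)\cdot w_{N+1},
\qquad m=n+Nr.
\end{equation}
Their existence will also follow from Proposition~\ref{comp}. The element
$\id\otimes P$ acts on every $W_N$ by the scalar $nP(0,0)$, so it is enough to
follow the action of $\gs_r\otimes A$.

\subsection{Preliminary on symmetric powers}
Let $\Lambda$ be an $A$-module. Linear operators on $\Lambda$ act on the
symmetric algebra of the vector space $\Lambda$ by derivations. Let
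$\co_m(\Lambda)$ be the quotient of $S^m\Lambda$ by the images of the
derivations given by all $P\in A_+$.

\begin{thm}\label{sym} {\em (\cite[Theorems 1 and 7]{FLa})}
The $\gs_r\otimes A$-module $\co_m(V\otimes A)$ is finite-dimensional. It is
isomorphic to $W(m\ep_1+s\tau)$ for any $s$, with the cyclic vector $u_1^m$.
\end{thm}

In \cite{FLa} the quotient is taken by all the symmetric polynomials in
$A^{\otimes m}$ without constant term. This is the same, because they are
generated by the power sums $\sum_iP^{(i)}$, $P\in A_+$. Here $P^{(i)}$ stands
for $P$ in the $i$-th factor.

\begin{lmm}\label{ben}
Let $a,a_1,\dots,a_m\in\Lambda$ and $P_1,\dots,P_m\in A_+$.
\begin{enumerate}
\item For $m\ge1$ we have $(P_1a_1)\cdots(P_ma_m)=0$ in $\co_m(\Lambda)$.
\item We have $(xa_1)\cdots(xa_m)\,a=(-1)^ma_1\cdots a_m\,(x^ma)$ in
$\co_{m+1}(\Lambda)$.
\end{enumerate}
\end{lmm}

\begin{proof}
The ideal of $A^{\otimes m}$ generated by the power sums maps
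$\Lambda^{\otimes m}$ into the kernel of the projection onto $\co_m(\Lambda)$.
So we may calculate modulo this ideal.

For each $i$ we have $\prod_j\bigl(P_j^{(j)}-P_j^{(i)}\bigr)=0$. Expand and sum
over $i$. Every term contains a power sum except $m\prod_jP_j^{(j)}$. This gives
(i).

In $m+1$ variables $\prod_i(1+sx^{(i)})\equiv1$, so
$\prod_{i\le m}(1+sx^{(i)})\equiv(1+sx^{(m+1)})^{-1}$. The coefficient of $s^m$
gives (ii).
\end{proof}

We also need a standard fact about $\gs_2=\left<e,h,f\right>$.

\begin{lmm}\label{sl2}
Let $Z$ be a linear map between locally finite $\gs_2$-modules such that
$[e,Z]=0$ and $[h,Z]=kZ$ for an integer $k\ge0$. Then $(\ad f)^{k+1}Z=0$. In
particular a map commuting with $e$ and $h$ commutes with $f$.
\end{lmm}

\begin{proof}
The map $Z$ sends a finite-dimensional submodule $B$ into a finite-dimensional
submodule $B'$, and it is a highest weight vector of ${\rm Hom}(B,B')$.
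\end{proof}

\subsection{Weyl modules attached to lattices}
Define a $\CC[y]$-basis $e_l$, $l\in\ZZ$, of $V\otimes R$ by
$$(e_{n+1},\dots,e_{n+r})=(u_r,\dots,u_1),\qquad e_{l+r}=xe_l.$$
For $i\in\ZZ/r$ define $X_i,Y_i\in\gs_r\otimes\CC[x,x^{-1}]$ by $X_ie_l=e_{l+1}$
and $Y_ie_{l+1}=e_l$ for $l\equiv i$, the other basis vectors being sent to zero.
These are the affine Chevalley generators: $X_n=E_{r1}x$, and the other $X_i$
are the matrices $E_{j,j+1}$. The elements $H_i=[X_i,Y_i]$ are constant diagonal
matrices with zero sum. Let $(c_{ij})$ be the affine Cartan matrix. Indices of
generators are always compared modulo $r$.

Let $\Lambda_m$ be the $\CC[y]$-span of $e_l$ with $l>m$, and let
$\p_m\subset\gs_r\otimes R$ be its stabilizer. The $A$-basis
$e_{m+r},\dots,e_{m+1}$ identifies $\Lambda_m$ with $V\otimes A$ and $\p_m$ with
$\gs_r\otimes A$. We have $\p_m=\n_m\oplus\bo$, where $\n_m$ is generated by
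$Y_iy^b$ for $i\ne m$, $b\ge0$, and $\bo$ is generated by all $X_iy^b$ and
$H_iy^b$.

For $m\ge0$ set
$$M_m=\co_m(\Lambda_m).$$
By Theorem~\ref{sym} it is a finite-dimensional $\p_m$-module generated by
$e_{m+r}^m$. For $m=n+Nr$ we have $\Lambda_m=x^NV\otimes A$, so $M_m=W_N$ with
$w_N=e_{m+r}^m$.

Consider the following operators on $M_m$:
$$X_i(b)=X_iy^b,\qquad H_i(b)=H_iy^b+\delta_{b,0}\,\delta_{i,m},\qquad
Y_j(b)=Y_jy^b\quad\mbox{for}\ j\ne m.$$
They satisfy
\begin{equation}\label{rel}
\begin{gathered}
{[H_i(a),X_j(b)]}=c_{ij}X_j(a+b),\qquad [H_i(a),Y_j(b)]=-c_{ij}Y_j(a+b),\\
[X_i(a),Y_j(b)]=\delta_{ij}H_i(a+b),\qquad [H_i(a),H_j(b)]=[Y_j(a),Y_j(b)]=0
\end{gathered}
\end{equation}
whenever they are defined, and $\sum_iH_i(0)=1$.

\subsection{Adding one point}
Let $\theta:\Lambda_m\to\CC$ be the coefficient of $e_{m+1}y^0$. It extends to a
derivation $\partial=\partial/\partial e_{m+1}$ of the symmetric algebra. Let
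$x_*:S^{m+1}\Lambda_m\to S^{m+1}\Lambda_{m+1}$ be the map multiplying every
factor by $x$.

\begin{prp}\label{step}
There is a unique linear map $\gamma:M_m\to M_{m+1}$ such that
$$\gamma(\partial F)=x_*F\qquad\mbox{for}\ F\in S^{m+1}\Lambda_m.$$
It commutes with all $X_i(b)$ and $H_i(b)$. The composition
$\gamma^k:M_m\to M_{m+k}$ commutes with $Y_i(b)$ for $i\ne m,\,m+k$.
\end{prp}

\begin{proof}
The map $\partial:S^{m+1}\Lambda_m\to S^m\Lambda_m$ is onto, with the kernel
$S^{m+1}(\ker\theta)$. We have $\ker\theta=\Lambda_{m+1}+y\Lambda_m$ and
$x\Lambda_m\subset\Lambda_{m+1}$, so $x\ker\theta\subset A_+\Lambda_{m+1}$. By
Lemma~\ref{ben}~(i) the image of $\ker\partial$ under $x_*$ vanishes in
$M_{m+1}$. So the formula defines a map $\gamma:S^m\Lambda_m\to M_{m+1}$.

Let $Z\in A_+$ or $Z\in\bo$. Then $Z$ commutes with $x_*$, and
$\theta Z=\chi\theta$ for a scalar $\chi$. Hence $\partial Z=(Z+\chi)\partial$ and
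$Z\gamma=\gamma(Z+\chi)$. For $Z\in A_+$ we have $\chi=0$, so $\gamma$ descends to
$M_m$. Also $\chi=0$ for $Z=X_iy^b$, and
$\chi=\delta_{b,0}(\delta_{i,m}-\delta_{i,m+1})$ for $Z=H_iy^b$. So $\gamma$
commutes with $X_i(b)$ and $H_i(b)$.

For $i\ne m,\,m+k$ Lemma~\ref{sl2} shows that $\gamma^k$ commutes with $Y_i(0)$,
and therefore with $Y_i(b)=\frac12[Y_i(0),H_i(b)]$.
\end{proof}

\begin{prp}\label{comp}
For $m=n+Nr$ the map $\gamma^r:M_m\to M_{m+r}$ is a non-zero multiple of
$\alpha:W_N\to W_{N+1}$.
\end{prp}

\begin{proof}
By Proposition~\ref{step} it commutes with $\gs_r\otimes A$, so we only need the
image of $w_N=e_{m+r}^m$. If $F\in S^k\Lambda_{k+1}\subset S^k\Lambda_k$ then
$F=\partial(Fe_{k+1})$, and Lemma~\ref{ben}~(ii) gives
$$\gamma F=x_*F\cdot(xe_{k+1})=(-1)^kF\cdot(x^{k+1}e_{k+1}).$$
Use this for $k=m,\dots,m+r-2$, and use the definition for the last step:
$$\gamma^{r-1}w_N=\pm\, e_{m+r}^m\prod_{j=1}^{r-1}(x^{m+j}e_{m+j}),\qquad
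\gamma^rw_N=\pm\,\frac{e_{m+2r}^{m+1}}{m+1}\prod_{j=1}^{r-1}(x^{m+j}e_{m+r+j}).$$
As $e_{m+r+j}=E_{r+1-j,1}\,e_{m+2r}$ and $w_{N+1}=e_{m+2r}^{m+r}$, the right hand
side of~\eqref{alpha} is the last monomial with a non-zero coefficient.
\end{proof}

So the limit we are looking for is
$$M=\lim_\to M_m\cong\lim_\to W_N.$$
By Proposition~\ref{step} the operators $X_i(b)$, $H_i(b)$, $Y_i(b)$ act on $M$
for {\em all} $i$ and satisfy~\eqref{rel}. Each $\gs_2$-triple $X_i(0)$,
$H_i(0)$, $Y_i(0)$ acts locally finitely. We write $v$ for the vector
$1\in M_0=\CC$ and for its images.

\subsection{Stabilization}
Let $Q$ be the lattice with the basis $\alpha_i$, $i\in\ZZ/r$, let $Q_+$ be its
positive cone, and let $\delta=\sum\alpha_i$. Set $\alpha_j(H_i)=c_{ij}$. Grade
$V\otimes R$ by $Q$ so that $\deg e_{l+1}=\deg e_l+\alpha_l$ and $\deg y=0$. Then
$X_i(b)$, $Y_i(b)$, $x$ have degrees $\alpha_i$, $-\alpha_i$, $\delta$, and
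$\gamma$ is homogeneous. Shift the gradings on the spaces $M_m$ so that $\gamma$
preserves them and $\deg v=0$. Note that $\gamma$ preserves the degree in $y$ as
well. The {\em depth} of the degree $-\sum k_i\alpha_i$ is the number $\sum k_i$.

\begin{prp}\label{stab}
\begin{enumerate}
\item The space $M_m$ is spanned by vectors obtained from $v\in M_0$ by the
operators $\gamma$ and $Y_i(b)$. In particular its degrees belong to $-Q_+$, and
its component of depth zero is spanned by $v$.
\item The map $\gamma:M_m\to M_{m+1}$ is onto in each depth $d\le m$.
\item In each depth the map $M_m\to M$ is an isomorphism for large $m$.
\end{enumerate}
\end{prp}

\begin{proof}
The subspace $\gamma M_m$ is $\bo$-stable and contains the cyclic vector
$x_*e_{m+1}^{m+1}$ of $M_{m+1}$. So $M_{m+1}=U(\n_{m+1})\,\gamma M_m$. This proves
(i) and shows that
$$M_{m+1}=\gamma M_m+\sum_{i\ne m+1,\ b\ge0}Y_i(b)\,M_{m+1}.$$

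We prove (ii) by induction on $d$, for all $m\ge d$ at once. The case $d=0$ is
contained in (i). Let $d\ge1$ and let $w\in M_{m+1}$ have depth $d-1$. Applying
the induction hypothesis twice we get
$w\in\gamma^2M_{m-1}\subset\gamma M_m$. Take $i\ne m+1$. By
Proposition~\ref{step} the operator $Y_i(b)$ preserves $\gamma M_m$ if $i\ne m$,
and it preserves $\gamma^2M_{m-1}$ if $i=m$. In both cases
$Y_i(b)w\in\gamma M_m$, as required.

A sequence of surjections between finite-dimensional spaces consists
eventually of isomorphisms, so (iii) follows from (ii).
\end{proof}

By (i) and~\eqref{rel} the operator $H_i(0)$ acts in degree $\beta$ by the scalar
$\delta_{i,0}+\beta(H_i)$.

\section{Structure of the limit}

\subsection{Action of the central extension}
By \cite{Ka} the universal central extension of $\gs_r\otimes R$ is the perfect
Lie algebra $\tor=\gs_r\otimes R\oplus\Omega^1_R/dR$ with the bracket
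$$[g_1P_1,g_2P_2]=[g_1,g_2]P_1P_2+\tr(g_1g_2)\,P_2\,dP_1.$$
It contains $\wsl=\gs_r\otimes\CC[x,x^{-1}]\oplus\CC K$, where $K=x^{-1}dx$.

\begin{prp}\label{act}
The algebra $\tor$ acts on $M$ so that $X_iy^b$ and $Y_iy^b$ act by $X_i(b)$ and
$Y_i(b)$. The elements of $\gs_r\otimes A$ act as before, and $K$ acts by
identity.
\end{prp}

\begin{proof}
Let $\GG\subset{\rm End}(M)\oplus(\gs_r\otimes R)$ be the Lie algebra generated by
the pairs $(X_i(b),X_iy^b)$ and $(Y_i(b),Y_iy^b)$. It is $Q$-graded and projects
onto $\gs_r\otimes R$. Let us show that the kernel $\KK$ of this projection is
central.

The relations~\eqref{rel} hold in both components. So
$\GG=\GG_-\oplus\GG_0\oplus\GG_+$, where $\GG_+$ is generated by the $X$-pairs,
$\GG_-$ is generated by the $Y$-pairs, and $\GG_0$ is spanned by the $H$-pairs.
The first component of an element of $\GG_+$ is just the action of the second
one on the spaces $M_m$. So $\GG_+$ embeds into $\gs_r\otimes R$, and the degrees
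of $\KK$ belong to $-Q_+$.

The adjoint action of the generators with $b=0$ is locally nilpotent. It is
enough to check this on generators. For two $X$-pairs it holds because it holds
in $\gs_r\otimes R$. For $Y_i(0)$ acting on $Y_j(b)$, $j\ne i$, it is
Lemma~\ref{sl2} with $k=-c_{ij}$. The other cases then follow from~\eqref{rel}.
Therefore the set of degrees of the ideal $\KK$ is stable under the reflections
$\beta\mapsto\beta-\beta(H_i)\alpha_i$.

In an orbit of such degrees choose $\beta$ of minimal depth. Then
$\beta(H_i)\ge0$ for all $i$. The sum of these numbers is zero, so they all
vanish, and the orbit is the single point $\beta\in\ZZ\delta$. Thus all degrees of
$\KK$ belong to $\ZZ\delta$. As $\pm\alpha_i\notin\ZZ\delta$, the ideal $\KK$
commutes with the generators.

By universality there is a homomorphism $\tor\to\GG$ over $\gs_r\otimes R$, so
$\tor$ acts on $M$. In $\tor$ we have $[g_1,g_2P]=[g_1,g_2]P$ for a constant
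$g_1$, and a bracket in $\GG$ depends only on the second components. So
$X_iy^b=\frac12[H_i,X_iy^b]$ acts by $\frac12[H_i(0),X_i(b)]=X_i(b)$. The same
argument applies to $Y_iy^b$, and to $[g_1,g_2]P$ for $P\in A$, since $\GG$
contains the graph of the action of $\gs_r\otimes A$. Finally,
$K=\sum_i[X_i,Y_i]$ acts by $\sum_iH_i(0)=1$.
\end{proof}

As $\tor$ is perfect, a subalgebra projecting onto $\gs_r\otimes R$ is the whole
of $\tor$. In particular $\tor$ is generated by $X_iy^b$ and $Y_iy^b$, so its
action respects the $Q$-grading and the degree in $y$.

\subsection{Elimination of the second variable}
Consider the central elements
$$t_k=x^{-k-1}y\,dx\in\tor,\qquad k\in\ZZ.$$
The vector $t_kv$ has degree $-k\delta$, and its degree in $y$ is one. By
Proposition~\ref{stab}~(i) it is zero for $k\le0$. As $v$ generates $M$, the
elements $t_k$ with $k\le0$ act by zero. Set $L=U(\wsl)\,v\subset M$.

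\begin{prp}\label{elim}
We have $M=\CC[t_1,t_2,\dots]\,L$. For $g\in\gs_r\otimes\CC[x,x^{-1}]$ the element
$gy$ acts on $M$ as $\sum_{k>0}t_k\cdot gx^k$.
\end{prp}

\begin{proof}
Set $\Theta(g)=gy-\sum_{k>0}t_k\cdot gx^k$. The sum is finite on each vector
because the depth is bounded from below. We have
\begin{equation}\label{equiv}
[g',\Theta(g)]=\Theta([g',g]),
\end{equation}
where the second bracket is taken in $\gs_r\otimes\CC[x,x^{-1}]$. Indeed, for
$g'=g_1x^a$ and $g=g_2x^b$ both parts of $\Theta(g)$ produce the same central term
$a\,\tr(g_1g_2)\,t_{-a-b}$, and these terms cancel.

So the spaces $\Theta(g)L$ span a graded $\wsl$-submodule $B\subset M$. Let us show
that $B=0$. As the depth is bounded from below, it is enough to show that
$\bar B=B/\sum_iY_iB$ is zero. The space $L$ is spanned by monomials in the $Y_i$
applied to $v$. So by~\eqref{equiv} the space $\bar B$ is spanned by the classes of
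$\Theta(g)v$ with homogeneous $g$.

Suppose that such a class is not zero, and let $\beta$ be its degree, that is the
degree of $g$. An eigenvector of $H_i(0)$ in $B$ with a negative eigenvalue belongs
to $Y_iB$. So the integers $a_i=\delta_{i,0}+\beta(H_i)$ are non-negative. Their sum
is one, and $\sum_i ia_i\equiv0$ modulo $r$ because $\sum_i ic_{ij}\equiv0$. Hence
$a_i=\delta_{i,0}$ and $\beta=k\delta$ for some $k$. Then $g$ is a linear combination
of the elements $H_ix^k=[X_ix^k,Y_i]$ with $i\ne0$. But $Y_iv=0$ for $i\ne0$, so
$$\Theta(H_ix^k)\,v=-Y_i\,\Theta(X_ix^k)\,v\in Y_iB.$$
This contradiction shows that $B=0$.

Thus every $\Theta(g)$ vanishes on the $\wsl$-submodule $\CC[t_1,t_2,\dots]\,L$. So
this submodule is stable under all $gy$, and therefore under $\tor$. It contains
$v$, so it is equal to $M$.
\end{proof}

\subsection{Recall on semi-infinite forms}
The facts stated before Lemma~\ref{filt} are classical, see
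\cite[Lectures 4, 5, 9]{KR} and \cite[\S12.13 and Chapter~14]{K}.

Let $\sisp$ be the span of the infinite wedge products of the vectors $u_jx^l$ that
contain all of them with $l\gg0$ and none with $l\ll0$. For $\xi\in\ZZ^r$ put
$|\xi|=\sum\xi_j$, $(\xi,\xi)=\sum\xi_j^2$ and
$$v_\xi^\sinf=\bigwedge_{j=1}^r\bigwedge_{l\ge-\xi_j}u_jx^l.$$
Let $D=x\,d/dx$. The operators $gx^aD^b$ with $g\in\gl_r$, $a\in\ZZ$ act on $\sisp$
projectively, that is commutators are preserved up to scalar summands. Those with
$a\ge0$ form a genuine representation and annihilate $v_0^\sinf$. Those with $b=0$
form a level one representation of $\widehat{\gl}_r$, where $v_\xi^\sinf$ has weight
$\xi$.

Put $I_k=\id\otimes x^k$, and let $\sisp_n$ be the subspace where $I_0=n$. Then
$$\sisp_n=L_n\otimes\CC[I_{-1},I_{-2},\dots],$$
and $I_k$ acts as $rk\,\partial/\partial I_{-k}$ for $k>0$. Here $L_n$ is an
irreducible integrable $\wsl$-module. Its highest weight vector is
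$v_{\xi(n)}^\sinf$, where $\xi(n)=s\tau+\ep_1+\dots+\ep_p$ for $n=sr+p$, $0\le p<r$.
Define the {\em energy} grading so that this vector has energy zero and $gx^aD^b$
lowers the energy by $a$. Counting the energy by powers of $x$, we have
\begin{equation}\label{chl}
\ch\,L_n=\frac{\sum_{|\xi|=n}e^\xi\,x^{((\xi,\xi)-(\xi(n),\xi(n)))/2}}
{\prod_{k>0}(1-x^k)^{r-1}}.
\end{equation}

The Heisenberg filtration of \cite{FLb} is the filtration $F^j\sisp_n$ by the degree
in the variables $I_{-1},I_{-2},\dots$.

\begin{lmm}\label{filt}
For $a\ge0$ the operator $gx^aD^b$ maps $F^j\sisp_n$ into $F^{j+b}\sisp_n$.
\end{lmm}

\begin{proof}
The space $F^j\sisp_n$ is the common kernel of all products of $j+1$ operators $I_k$
with $k>0$. A commutator with $I_k$ lowers the order of a differential operator, so
any $b+1$ such commutators annihilate $gx^aD^b$. By the Leibniz rule any product of
$j+b+1$ operators $I_k$ annihilates $gx^aD^b\cdot F^j\sisp_n$.
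\end{proof}

So $\g_r$ acts on $V(n+\sinf)=\gr F^\bullet\sisp_n$, the element $gx^ay^b$ acting as
the operator of degree $b$ induced by $gx^aD^b$. This is the module introduced in
\cite{FLb}. As a module over $\wsl$ and the operators $I_{-k}$, $k>0$, it is still
$L_n\otimes\CC[I_{-1},I_{-2},\dots]$.

\subsection{Comparison with the Weyl modules}

\begin{prp}\label{psi}
There is a map of $\g_r$-modules $\Psi:M\to V(n+\sinf)$ sending each $w_N$ to a
non-zero multiple of $v_{\xi^N}^\sinf\in F^0\sisp_n$.
\end{prp}

\begin{proof}
Let $\xi=\xi^N$, so $\xi_1\ge\dots\ge\xi_r$. The operator $E_{ij}x^aD^b$ annihilates
$v_\xi^\sinf$ if $i<j$, $a\ge0$ or if $i=j$, $a>0$, because it moves factors to
occupied places. In particular $v_\xi^\sinf\in F^0\sisp_n$. The operator $E_{ii}D^b$
multiplies this vector by a scalar, which gives zero in $V(n+\sinf)$ for $b>0$. So
the conditions~\eqref{hw} hold. The submodule generated by $v_\xi^\sinf$ is
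finite-dimensional since $\g_r$ does not raise the energy. We obtain maps
$W_N\to V(n+\sinf)$.

Now apply the factors of~\eqref{alpha} to $v_{\xi^{N+1}}^\sinf$, starting from
$E_{21}x^{m+r-1}$ and ending with $E_{r1}x^{m+1}$. The factor containing $E_{j1}$ can
only move the lowest remaining vector $u_1x^l$, and it moves it to $u_jx^N$. The
result is $\pm v_{\xi^N}^\sinf$. So after rescaling our maps are compatible with the
inductive system.
\end{proof}

\begin{thm}\label{main}
For all $r\ge2$ and $n\ge0$ the map $\Psi$ is an isomorphism of $\g_r$-modules
$$\lim_\to W((n+Nr)\ep_1-N\tau)\cong V(n+\sinf).$$
\end{thm}

\begin{proof}
Both sides are integrable $\wsl$-modules of level one. The map $\Psi$ commutes with
$X_i\in\g_r$ and with $[X_i,Y_i]=H_i+\delta_{i,n}K$. By Lemma~\ref{sl2} it commutes
with $\wsl$.

Let $h=E_{11}-E_{22}$ and $k>0$. On $M$ we have $[hx^{-k},hy]=-2k\,t_k$. On $\sisp_n$
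we have
$$[hx^{-k},hD]=k\,h^2x^{-k}\equiv\frac{2k}r\,I_{-k}$$
modulo $\wsl$, and $\wsl$ preserves the filtration. Therefore
$\Psi\,t_k=-\frac1r\,I_{-k}\Psi$.

As $\Psi\ne0$, this formula and Proposition~\ref{elim} give $\Psi(L)\ne0$. The space
$L$ has degree zero in $y$, so $\Psi(L)\subset F^0\sisp_n=L_n$. The $\wsl$-module $L$
is an integrable highest weight module, so it is irreducible
\cite[Corollary~10.4]{K}. Hence $\Psi$ identifies $L$ with $L_n$, and the composition
$$L\otimes\CC[t_1,t_2,\dots]\longrightarrow M\stackrel{\Psi}{\longrightarrow}
L_n\otimes\CC[I_{-1},I_{-2},\dots]$$
is an isomorphism. The first arrow is onto by Proposition~\ref{elim}. So both arrows
are isomorphisms.
\end{proof}

\begin{crl}\label{expl}
The limit is isomorphic to $L_n\otimes\CC[t_1,t_2,\dots]$, where
$g\otimes P(x,y)\in\gs_r\otimes A$ acts as $g\otimes P(x,\,t_1x+t_2x^2+\dots)$. This
action extends to the universal central extension of
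$\gs_r\otimes\CC[x,x^{-1},y]$. The action of $\gs_r\otimes\CC[x]$ extends to
$\widehat{\gl}_r$.
\end{crl}

\begin{proof}
By Proposition~\ref{elim} the formula holds for the elements of degree at most one
in $y$, and they generate $\gs_r\otimes A$. The second statement is
Proposition~\ref{act}. The third one holds because $M\cong\sisp_n$ as
$\wsl$-modules.
\end{proof}

\subsection{Limit of characters}
The module $W_N$ is graded by the degrees in $x$ and $y$, counted from $w_N$. Let
$\ch_{x,y}W_N$ be its bi-graded $\gl_r$-character. For a polynomial $P$ put
$\rec P=x^{\deg_xP}P(x^{-1},y)$.

\begin{thm}\label{char}
We have
$$\lim_{N\to\infty}\rec\left(\ch_{x,y}W((n+Nr)\ep_1-N\tau)\right)=
\frac{\sum_{\xi\in\ZZ^r,\ |\xi|=n}e^\xi\,x^{((\xi,\xi)-(\xi(n),\xi(n)))/2}}
{\prod_{k>0}(1-x^ky)(1-x^k)^{r-1}},$$
and the coefficient of each power of $x$ is constant for large $N$.
\end{thm}

\begin{proof}
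Among the generators $X_i$ only $X_n$ involves $x$. So a vector of degree
$-\sum k_i\alpha_i$ in $W_N$ has degree $d_N-k_n$ in $x$, where $d_N$ is the degree in
$x$ of $v\in W_N$. We have $k_n\ge0$ by Proposition~\ref{stab}~(i), and $v\ne0$
because $L\ne0$. Therefore $\deg_x\ch_{x,y}W_N=d_N$, and the reciprocal polynomial
counts such a vector with the factor $x^{k_n}$.

Fix $k_n$. The corresponding $\gl_r$-weights of $W_N$ form a set stable under
permutations of coordinates. By Proposition~\ref{stab}~(i) it is bounded from above,
in the dominance order, by a weight not depending on $N$. So only a fixed finite set
of depths contributes to $x^{k_n}$. By Proposition~\ref{stab}~(iii) this coefficient
is the same for $W_N$ and for $M$ when $N$ is large.

Finally, $M\cong L_n\otimes\CC[t_1,t_2,\dots]$. On $L_n$ the number $k_n$ is the
energy, and $t_k$ contributes the factor $x^ky$. It remains to use~\eqref{chl}.
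\end{proof}

\end{document}
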